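\documentclass{amsart}

\usepackage{amssymb}
\usepackage[all]{xy}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}

\title[Ordered partitions and double loop suspensions]{Ordered partitions, cones and double loop suspensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Huang and Wu express Milgram's model of $\Omega^2\Sigma^2X$ through a preoperad of posets of ordered partitions. We give a short direct proof of their theorem. We show that passing from a preoperad to its ordered partitions changes the associated functor $F$ into $\Omega F\Sigma$, and we apply this twice to the identity functor. The proof uses two standard facts about bisimplicial sets. It needs no configuration spaces, approximation theorem or homology calculation, and it yields the theorem of James on the way.
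\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\noindent In 1955, James \cite{James} proved that the monoid $J(X)$ of words in a connected space $X$ is a model of $\Omega\Sigma X$. Milgram \cite{Milgram} later built models of the iterated loop suspensions out of permutohedra. In order to study Cohen groups, Huang and Wu \cite{HW} recast his model of $\Omega^2\Sigma^2X$ in terms of words with bars.

Let $\cL(k)$ be the set of permutations of $1,\ldots,k$ cut by bars into nonempty blocks, such as $3\mid 1425$. Give it the partial order in which one moves up by replacing two adjacent blocks with one of their shuffles. An injection acts contravariantly by deleting the letters outside its image, erasing empty blocks and renaming the remaining letters. The subject of this paper is Theorem 1.1 of \cite{HW}, on which the applications in that paper are built.

\begin{theorem}[Proposition \ref{identify}, Section \ref{conclusion}]\label{main}
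The posets $\cL(k)$ form a preoperad. For every connected based CW complex $X$ there is a homotopy equivalence
\[
\Omega^2\Sigma^2X\simeq\coprod_k|\cL(k)|\times X^{\times k}/\sim,
\]
natural in $X$ up to homotopy, where $\sim$ is the coend relation \eqref{coend}.
\end{theorem}

There are two established routes to this result. Milgram's is homological and goes through the cobar construction; see \cite{CM}, and see \cite{KS} for a related model of the path fibration. The other route was taken by Berger \cite{Berger96,Berger97}, by Balteanu, Fiedorowicz, Schw\"anzl and Vogt \cite{BFSV}, and by Huang and Wu. It has three steps.
\begin{itemize}
\item Identify $|\cL(k)|$ up to homotopy with the configuration space of $k$ points in the plane. Huang and Wu quote \cite{BZ} for this, and Ayala and Hepworth \cite{AH} have given a short proof.
\item Make the identification compatible with permuting and forgetting points, and pass to coends by \cite{CMT}.
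\item Invoke the approximation theorem of May and Segal \cite{May,Segal73}. This is the step in which loop spaces enter.
\end{itemize}

Our proof uses none of these steps. A preoperad of posets $\cO$ defines a functor $X\mapsto\cO[X]$. It also defines a new preoperad $P\cO$, whose elements are ordered partitions with an element of $\cO$ on each block. We prove the following.

\begin{theorem}[Section \ref{loopsection}]\label{loop}
Let $\cO$ be a preoperad of posets on which the symmetric groups act freely. For connected based simplicial sets $X$ there is a natural chain of weak equivalences
\[
|P\cO[X]|\simeq\Omega\,|\cO[\Sigma X]|.
\]
\end{theorem}

The identity functor comes from a preoperad $\cI$, and $\cL=PP\cI$. Hence Theorem \ref{main} is Theorem \ref{loop} applied twice.

To prove Theorem \ref{loop}, we allow the letters in the last block of a word to rise into the cone on $X$. The resulting space $E$ maps to $\cO[\Sigma X]$ by reading the raised letters. This plan is May's: he uses such a space of little cubes in \cite[Sections 6 and 7]{May}. For $\cO=\cI$, our $E$ is the familiar quotient of $J(X)\times CX$. The posets $P^n\cI(k)$ are also known, as the Milgram preoperads of \cite{BFSV} and the $n$-orderings of \cite{AH}, and their recursive description parallels the wreath products of \cite{Berger07}.

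What we add is that, on the posets themselves, each half of May's plan takes one paragraph. The space $E$ is contractible because it is assembled from cubes attached along their upper faces. The fibre is identified by a single inequality, which says that splitting the raised letters off into a block of their own moves a word down in the poset.

Section \ref{presection} constructs $P\cO$ and identifies $PP\cI$ with $\cL$. Section \ref{loopsection} proves the two theorems. Throughout, spaces are compactly generated, and cones and suspensions are reduced.

\section{The preoperad of ordered partitions}\label{presection}

\subsection{Preoperads and words}
We use the coefficient systems of \cite{CMT}, under Berger's name for them.

\begin{definition}
A \textit{preoperad} is a contravariant functor $\cO$ from finite sets and injections to posets and monotone maps, such that $\cO(\emptyset)$ is a point. It is \textit{free} if the permutations of $A$ act freely on $\cO(A)$ for every $A$.
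\end{definition}

We call the elements of $A$ \textit{letters} and put $\cO(k)=\cO(\{1,\ldots,k\})$. For $a\in\cO(A)$ and $U\subseteq A$, we write $a_U\in\cO(U)$ for the restriction. For a based space $X$, put
\begin{equation}\label{coend}
\cO[X]=\coprod_{k\geq0}|\cO(k)|\times X^{\times k}/\sim,\qquad (\phi^*a,x)\sim(a,\phi_*x).
\end{equation}
Here $\phi$ is an injection, and $\phi_*x$ has $x_i$ in position $\phi(i)$ and the base point elsewhere. If $\cO(1)$ is a point, the term $k=0$ may be omitted, as it is in \cite{HW}. By moving the coordinates in $X$, one sees that $\cO[-]$ preserves based homotopies, and that $\cO[X]$ is path connected when $X$ is.

If $X$ is a based simplicial set, we define $\cO[X]$ by the same formula, with the nerve of $\cO(k)$ in place of its realization. Realization preserves colimits and finite products, so $|\cO[X]|=\cO[\,|X|\,]$.

The relation \eqref{coend} allows us to rename letters and to delete those labelled by the base point. So a $q$-simplex of $\cO[X]$, which we call a \textit{word}, consists of the following data up to renaming:
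\begin{itemize}
\item a finite set $A$ and a chain $a_0\leq\cdots\leq a_q$ in $\cO(A)$;
\item a label $x_i\in X_q\setminus\{*\}$ for each letter $i\in A$.
\end{itemize}
A simplicial operator acts on the chain and on the labels, and then deletes the letters whose label has become $*$.

\begin{example}
Let $\cI(A)$ be a point if $A$ has at most one element, and empty otherwise. This is a free preoperad, and $\cI[X]=X$.
\end{example}

\subsection{Ordered partitions}

\begin{definition}
Let $\cO$ be a preoperad. An element of $P\cO(A)$ is an expression $a=s_1\mid\cdots\mid s_r$, where $A=S_1\sqcup\cdots\sqcup S_r$ is an ordered partition into nonempty \textit{blocks} and $s_i\in\cO(S_i)$. If $b=t_1\mid\cdots\mid t_l$ has blocks $T_j$, we write $a\leq b$ when there is a nondecreasing map $\rho:\{1,\ldots,r\}\to\{1,\ldots,l\}$ with
\[
S_i\subseteq T_{\rho(i)}\quad\text{and}\quad s_i\leq(t_{\rho(i)})_{S_i}\qquad\text{for all }i.
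\]
Bijections act by renaming. The restriction $a_U$ is obtained by restricting each $s_i$ to $S_i\cap U$ and erasing the empty blocks.
\end{definition}

\begin{lemma}\label{basic}
$P\cO$ is a preoperad, and it is free if $\cO$ is. Moreover:
\begin{enumerate}
\item concatenation $(a,b)\mapsto a\mid b$, for disjoint sets of letters, is associative and monotone, and commutes with restriction;
\item if $a\in P\cO(G\sqcup R)$ and $R$ is contained in the last block of $a$, then
\[
a_G\mid a_R\;\leq\; a.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The relation $\leq$ is reflexive, and it is transitive because the maps $\rho$ compose. Each $\rho$ is surjective, so $a\leq b\leq a$ forces $\rho=\mathrm{id}$ and then $a=b$. Restriction is clearly functorial. If $\rho$ witnesses $a\leq b$, then its restriction to the blocks meeting $U$ witnesses $a_U\leq b_U$. A permutation fixing $a$ preserves each block and fixes each $s_i$, which gives freeness.

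Part (1) is immediate from the definition. For (2), each term of $a_G\mid a_R$ is a restriction of a term of $a$, and we let $\rho$ send it to that term. This map is nondecreasing because $a_R$, if it is nonempty, comes from the last block.
\end{proof}

By (1), concatenation makes $P\cO[X]$ a monoid whose unit is the empty word. The expressions with at most one block form a copy of $\cO$ in $P\cO$, so $\cO[X]\subseteq P\cO[X]$.

\begin{proposition}\label{identify}
We have $P\cI[X]=J(X)$ and $PP\cI=\cL$. In particular, $\cL$ is a free preoperad.
\end{proposition}

\begin{proof}
The blocks of an element of $P\cI(A)$ are singletons. So $P\cI(A)$ is the set of linear orders on $A$, no two of them comparable, and $P\cI[X]=J(X)$.

It follows that $PP\cI(k)$ and $\cL(k)$ have the same elements and the same restriction maps. In $PP\cI(k)$, the relation $a\leq b$ says that $b$ arises by dividing the blocks of $a$ into consecutive runs and shuffling each run into one block. Several blocks can be shuffled two at a time, so this is the order of $\cL(k)$.
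\end{proof}

For example, taking $R=\{4,5\}$ in Lemma \ref{basic}(2) gives $3\mid12\mid45\leq 3\mid1425$ in $\cL(5)$.

\section{The cone construction and loop suspensions}\label{loopsection}

\subsection{Bisimplicial sets}
We regard a bisimplicial set $Y$ as a simplicial object $[n]\mapsto Y_n$ in simplicial sets, and write $Y_{n,q}$ for the $q$-simplices of $Y_n$. Its realization $|Y|$ is that of its diagonal. We quote two general facts.

\begin{lemma}\label{tools}
\leavevmode
\begin{enumerate}
\item If the simplicial set $Y_{\bullet,q}$ has contractible realization for every $q$, then $|Y|$ is contractible.
\item Let $p:E\to B$ be a map of bisimplicial sets. If the left square below is homotopy cartesian for every $\theta:[m]\to[n]$, then so is the right square.
\[
\xymatrix{
E_n\ar[r]^{\theta^*}\ar[d]_{p_n}&E_m\ar[d]^{p_m}&&|E_0|\ar[r]\ar[d]&|E|\ar[d]^{|p|}\\
B_n\ar[r]^{\theta^*}&B_m&&|B_0|\ar[r]&|B|
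}
\]
\end{enumerate}
\end{lemma}

Part (1) is a case of the realization lemma \cite[Section IV.1]{GJ}. Part (2) is due to Segal \cite[Proposition 1.6]{Segal74} and Puppe \cite{Puppe}; see also \cite[Theorem 2.12]{ERW}. It is often stated for the fat realization, which for bisimplicial sets is equivalent to the ordinary one.

\subsection{Raising the last block}
Fix a free preoperad $\cO$ and a based simplicial set $X$, and put $M=P\cO[X]$. Let $\Delta^1_n$ be the set of $n$-simplices of the interval. Denote its two constant elements by $0$ and $1$, and take $1$ as the base point. Put
\[
C_n=X\wedge\Delta^1_n,\qquad Q_n=C_n/X,
\]
where $X\subseteq C_n$ is the wedge summand indexed by $0$. The diagonals of $C$ and $Q$ are the cone $CX$ and the suspension $\Sigma X$. For each fixed $n$ we have $C_n=X\vee Q_n$.

A word of $P\cO[C_n]$ is a word of $M$, with chain $a_0\leq\cdots\leq a_q$, together with a \textit{height} $h_i\in\Delta^1_n\setminus\{1\}$ for each letter $i$. We call the letter \textit{raised} if $h_i\neq0$.

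\begin{definition}
Let $E_n\subseteq P\cO[C_n]$ consist of the words in which every raised letter lies in the last block of $a_0$.
\end{definition}

In such a word, the raised letters lie in the last block of every $a_j$. This property survives deleting letters and lowering heights to $0$, and no simplicial operator raises a letter of height $0$. Hence $E$ is a bisimplicial set. Note that $E_0=M$.

The quotient map $C_n\to Q_n$ deletes the letters that are not raised. From a word of $E_n$ it leaves at most one block in each $a_j$. It therefore induces a bisimplicial map
\[
p:E\longrightarrow B,\qquad B_n=\cO[Q_n].
\]
Here $B_0$ is a point, and the diagonal of $B$ is $\cO[\Sigma X]$.

\begin{lemma}\label{contractible}
The space $|E|$ is contractible.
\end{lemma}

\begin{proof}
By Lemma \ref{tools}(1), it suffices to treat $E_{\bullet,q}$ for a fixed $q$. Let $F_k\subseteq E_{\bullet,q}$ consist of the words with at most $k$ letters. Then $F_0$ is a point.

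Let $w\in M_q$ have exactly $k\geq1$ letters, and let $T$ be the last block of its first term $a_0$. Give the letters of $T$ arbitrary heights, leave the others at height $0$, and delete the letters of height $1$. This defines a simplicial map
\[
(\Delta^1)^T\longrightarrow F_k.
\]
Let $K_T\subseteq(\Delta^1)^T$ be the union of the faces on which some coordinate equals $1$. The map sends $K_T$ into $F_{k-1}$. As $w$ varies, the simplices outside the subcomplexes $K_T$ correspond bijectively to the simplices of $F_k$ outside $F_{k-1}$. For injectivity we use that $P\cO$ is free, so that no nontrivial renaming fixes $w$. Thus $F_k$ is obtained from $F_{k-1}$ by attaching one cube along $K_T$ for each $w$.

Since $T\neq\emptyset$, both the cube and $K_T$ contract linearly to the corner $(1,\ldots,1)$. So the inclusion of $K_T$ is a trivial cofibration, and hence so is $F_{k-1}\to F_k$. Therefore $\bigcup_kF_k=E_{\bullet,q}$ has contractible realization.
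\end{proof}

\begin{lemma}\label{fibre}
Suppose that $X$ is connected. For every $v:[0]\to[n]$, the map
\[
(v^*,p_n):E_n\longrightarrow M\times B_n
\]
is a weak equivalence.
\end{lemma}

\begin{proof}
Using $C_n=X\vee Q_n$, regard $M$ and $B_n$ as subobjects of the monoid $P\cO[C_n]$, and define
\[
\mu:M\times B_n\longrightarrow E_n,\qquad\mu(w,b)=w\mid b.
\]
We first show that $\mu$ is a homotopy equivalence. Let $r:E_n\to M$ be induced by the retraction $X\vee Q_n\to X$, so that $r$ deletes the raised letters. Then $(r,p_n)\mu=\mathrm{id}$. The other composite $\mu(r,p_n)$ replaces each term $a$ of a chain by
\[
a'=a_G\mid a_R,
\]
where $R$ is the set of raised letters and $G$ is its complement. By Lemma \ref{basic}, the operation $a\mapsto a'$ is monotone, commutes with deleting letters, and satisfies $a'\leq a$. So there is a simplicial homotopy $E_n\times\Delta^1\to E_n$ from $\mu(r,p_n)$ to the identity. At the $q$-simplex of $\Delta^1$ having $j$ vertices equal to $0$, it keeps the labels and heights of a word and replaces its chain by
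\[
a_0'\leq\cdots\leq a_{j-1}'\leq a_j\leq\cdots\leq a_q.
\]

Next, $v^*$ is the restriction to $E_n$ of a homomorphism of monoids $P\cO[C_n]\to M$ which is the identity on $M$. Hence
\[
(v^*,p_n)\,\mu(w,b)=(w\mid v^*b,\ b).
\]
After realization, this is a self-map of the trivial bundle $|M|\times|B_n|\to|B_n|$. On each fibre it is a right translation of the path connected monoid $|M|$, and so is homotopic to the identity. By the long exact homotopy sequence, $(v^*,p_n)\mu$ is a weak equivalence. Therefore so is $(v^*,p_n)$.
\end{proof}

\subsection{Proofs of the theorems}\label{conclusion}

\begin{proof}[Proof of Theorem \ref{loop}]
Given $\theta:[m]\to[n]$, choose any $v:[0]\to[m]$ and consider
\[
\xymatrix{
E_n\ar[r]^{\theta^*}\ar[d]_{p_n}&E_m\ar[r]^{v^*}\ar[d]^{p_m}&M\ar[d]\\
B_n\ar[r]^{\theta^*}&B_m\ar[r]&{*}
}
\]
By Lemma \ref{fibre}, applied to $v$ and to $\theta v$, the right square and the outer rectangle are homotopy cartesian. Hence so is the left square. Let $\Phi$ be the homotopy fibre of $|p|$ over the base point. We have maps
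\[
|P\cO[X]|=|E_0|\longrightarrow\Phi\longleftarrow\Omega|B|=\Omega\,|\cO[\Sigma X]|,
\]
both natural in $X$. The first is a weak equivalence by Lemma \ref{tools}(2), and the second by Lemma \ref{contractible}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{identify}, $\cL$ is the preoperad $PP\cI$. Let $Y$ be the singular simplicial set of $X$. The counit $|Y|\to X$ is a based homotopy equivalence, and both $\cL[-]$ and $\Omega^2\Sigma^2$ preserve based homotopy equivalences. Apply Theorem \ref{loop} first to $P\cI$ and $Y$, and then to $\cI$ and $\Sigma Y$. This gives a natural chain of weak equivalences
\[
\cL[X]\simeq|PP\cI[Y]|\simeq\Omega\,|P\cI[\Sigma Y]|\simeq\Omega^2|\Sigma^2Y|\simeq\Omega^2\Sigma^2X.
\]
The first space has the homotopy type of the CW complex $|\cL[Y]|$, and the last has the homotopy type of a CW complex by \cite{Milnor}. So the chain determines a homotopy equivalence, natural up to homotopy.
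\end{proof}

\begin{remark}
Applying Theorem \ref{loop} $n$ times gives $P^n\cI[X]\simeq\Omega^n\Sigma^nX$ for every $n\geq1$. The case $n=1$ is the theorem of James.
\end{remark}

\begin{remark}
Section 2.2 of \cite{HW} also considers connected spaces that need not be CW complexes. The chain above consists of weak equivalences for every path connected $X$ with a nondegenerate base point. We need only check that $\Sigma$ and $\cL[-]$ preserve weak equivalences of such spaces, and for $\Sigma$ this is standard. The space $\cL[X]$ is built by successively attaching $|\cL(k)|\times_{\Sigma_k}X^{\times k}$ along the cofibred subspace where some label is $*$. These two spaces are bundles over $|\cL(k)|/\Sigma_k$, with fibres $X^{\times k}$ and the fat wedge. Both therefore preserve weak equivalences, and the gluing lemma applies.
\end{remark}

\end{document}
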